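\documentclass[english]{IEEEtran}
\usepackage{amsthm,amsmath,amssymb,cite}
\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\vect}{vec}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\Qed}{\hfill\ensuremath\blacksquare}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}

\begin{document}

\title{Blind Compressed Sensing of Arbitrary Sparse Signals in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blind compressed sensing seeks to recover signals that are sparse in a common, unknown basis from a few linear measurements of each. We give a polynomial-time algorithm for this task that needs no structure in the basis, no model for the supports or coefficients, and no uncompressed training data. For any collection of at least $m^5/k^2$ signals in $\R^m$ that are $k$-sparse in an orthogonal basis, it attains mean relative squared error $\epsilon^2$ from $O(\epsilon^{-2}k\log(em/k))$ Gaussian measurements per signal. At fixed accuracy, this is the order that stable recovery requires even when the basis is known. The guarantee tolerates noise and approximate sparsity, and extends to well-conditioned bases and frames. We then show, under the noisy XOR conjecture, that no efficient blind scheme has a worst-case error that decays faster than polynomially in the oversampling ratio. Finally, this limitation disappears for Gaussian coefficients with arbitrary supports and variances. In that case one varying row, added to a standard fixed measurement matrix, drives the error to zero.
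\end{abstract}

\section{Introduction}
Compressed sensing (CS) recovers a vector in $\R^m$ that is $k$-sparse in a given basis from $n=O(k\log(em/k))$ linear measurements \cite{Donoho,CRT,FR}. Gaussian measurements serve every orthogonal basis equally well, but the decoder must be told which basis to use. Gleichman and Eldar \cite{GE} introduced blind compressed sensing (BCS) with the aim of removing this requirement, so that a single system would acquire and reconstruct any family of sparse signals. They showed that the problem is ill posed when all signals share one measurement matrix. They restored uniqueness by restricting the basis to a finite list, to sparse combinations of known atoms, or to a block diagonal form.

Later work lets the measurement matrix vary with the signal. This can make an unconstrained model identifiable \cite{Silva,AR,TCD}, but identifiability does not provide an efficient decoder. The available efficient methods assume random sparse codes. The one in \cite{AR} relies on coherence, and so uses at least order $k^2$ measurements per signal. The one in \cite{NSH} requires $k$ to be below $\sqrt m$ and is initialized with fully observed signals.

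Without a model for the codes, even dictionary learning (DL) from uncompressed data has not matched the CS rate. The closest result is that of Hazan and Ma \cite{HM}, who proposed to compete with the best dictionary through a convex relaxation instead of finding it. For $M$ flat atoms, and in our normalization, their sum-of-squares method encodes a signal to accuracy $\epsilon$ with $\tilde O(kM^{1/p}/\epsilon^2)$ numbers, in a time whose exponent is $O(p^2)$. Polynomial time thus costs a power of $M$. Bhaskara and Tai \cite{BT} avoid that factor, with representations of sparsity $O(k^2/\mathrm{poly}(\epsilon))$.

Our main result, Theorem~\ref{th:main}, achieves the goal of \cite{GE} at the CS rate for every fixed accuracy. The signals are arbitrary and are seen only through their measurements. The algorithm runs in polynomial time and is not even given $k$. For signals that are $k$-sparse in an orthogonal basis, its mean relative squared error is $O(k\log(em/n)/n)$. This covers all sparsity levels up to a constant fraction of $m$. To our knowledge, no earlier polynomial-time method achieved this rate for arbitrary signals, even with uncompressed training data.

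In this generality the basis need not be identifiable, and we do not estimate it. We learn a rule that maps half of the measurements of a signal to a low-dimensional subspace close to that signal. The other half then determines the signal by least squares. The admissible rules form a convex set, defined by linear matrix inequalities, that contains a good rule for every basis.

Two further results address the error that remains. Under a standard average-case conjecture, no efficient blind scheme can make it decay faster than a power of $k/n$ (Theorem~\ref{th:hard}). If the nonzero coefficients are Gaussian, it can be made arbitrarily small with just one measurement more than in standard CS (Theorem~\ref{th:gauss}).

Section~\ref{sec:def} sets up the problem. Sections~\ref{sec:main}, \ref{sec:hard} and \ref{sec:gauss} present the three results, which are summarized in Table~\ref{tab:summary}. The longer proofs are in the appendices.

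\begin{table*}[t]
\caption{summary of results for an unknown orthogonal basis}\label{tab:summary}
\centering
\begin{tabular}{|l|l|l|}
\hline
\textbf{Signals} & \textbf{Measurements per signal} & \textbf{Squared error in polynomial time}\\
\hline
Arbitrary $k$-sparse (Section~\ref{sec:main}) & $n$ varying Gaussian rows & $O(k\log(em/n)/n)$\\
\hline
Arbitrary, nearly $k$-sparse (Section~\ref{sec:hard}) & Any $m/2$ rows & At least $(k/m)^{O(1)}$, under Conjecture~\ref{conj}\\
\hline
Gaussian on arbitrary supports (Section~\ref{sec:gauss}) & $O(k\log(em/k))$ fixed rows, one varying row & Any $\epsilon$, from $\mathrm{poly}(m/\epsilon)$ signals\\
\hline
\end{tabular}
\end{table*}

\section{Problem Definition}\label{sec:def}
We write $\|\cdot\|$ for the Euclidean or spectral norm, and $\|\cdot\|_F$ for the Frobenius norm. A Gaussian matrix or vector has i.i.d.\ $N(0,1)$ entries unless stated otherwise.

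\subsection{Compressed Sensing}
The following definition treats several sparsity models together.

\begin{definition}\label{def:ek}
For $P,Q\in\R^{m\times M}$ with columns $p_j,q_j$, let $\kappa=\max\{1,\|P\|\|Q\|\}$ and
\begin{equation*}
e_k(x)=\min_{|\Omega|\le k}\Big\|x-\sum_{j\in\Omega}(q_j^Tx)p_j\Big\|.
\end{equation*}
\end{definition}

For an orthogonal basis $P$ we always take $Q=P$. Then $\kappa=1$ and $e_k$ is the best $k$-term approximation error. For a general basis take $Q=P^{-T}$, so that $\kappa$ is the condition number and $e_k$ vanishes on $k$-sparse signals. Likewise, if $Q$ is a frame and $P=(QQ^T)^{-1}Q$, then $e_k(x)=0$ whenever $Q^Tx$ is $k$-sparse. For an overcomplete $P$ with restricted isometry constant $\delta_k$, the choice $Q=P$ gives $e_k(x)\le\delta_k\|x\|$ for every combination $x$ of $k$ atoms.

Our benchmark is the standard guarantee for basis pursuit (BP). We state it with the $\ell_1$ tail bounded by $\sqrt m$ times the $\ell_2$ tail.

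\begin{proposition}[{\cite[Ch.~9]{FR}}]\label{prop:cs}
There are absolute constants $C_0,C_1,c_0>0$ with the following property. Let $P$ be a fixed orthogonal basis and let $A$ be Gaussian with $n\ge C_0k\log(em/k)$ rows. With probability at least $1-2e^{-c_0n}$, for every $x$, BP in the basis $P$ maps $Ax$ to a vector $\hat x$ with $\|\hat x-x\|\le C_1\sqrt{m/k}\,e_k(x)$.
\end{proposition}

\subsection{BCS with Varying Measurements}
Since one matrix cannot suffice \cite{GE}, each signal receives its own.

\begin{problem}\label{prob}
Let $x_1,\dots,x_N\in\R^m$ be fixed nonzero signals. Given $A_i$ and $b_i=A_ix_i+\nu w_i$ for all $i$, estimate the signals. Here $A_i\in\R^{n\times m}$ and $w_i\in\R^n$ are independent and Gaussian. The noise level $\nu\ge0$, the matrices $P,Q$ and the sparsity $k$ are unknown.
\end{problem}

\section{Arbitrary Signals}\label{sec:main}
Assume that $n$ is even and $20\le n\le m$, and put
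\begin{equation*}
d=\frac n2,\qquad r=\Big\lfloor\frac{d-1}2\Big\rfloor,\qquad \tau=4\log\frac{em}d\ge6.
\end{equation*}
Let $\omega_i^2=\|x_i\|^2+\nu^2$ and $\bar x_i=x_i/\omega_i$. Split $(A_i,b_i)$ into halves $(A_i',b_i')$ and $(A_i'',b_i'')$, each with $d$ rows, and form
\begin{equation}\label{eq:proxy}
u_i=\frac{A_i'^Tb_i'}{\|b_i'\|},\qquad v_i=\frac{A_i''^Tb_i''}{\|b_i''\|}.
\end{equation}
These are independent and identically distributed noisy versions of $\sqrt d\,\bar x_i$. We omit the index $i$ when discussing one signal.

\subsection{A Convex Relaxation}
Suppose for the moment that an orthogonal sparsity basis were known. The leading eigenvectors of
\begin{equation}\label{eq:focuss}
\sum_j(p_j^Tu)^2p_jp_j^T
\end{equation}
would be the atoms that correlate most with $u$, and their span would nearly contain $x$. This is the weight matrix used by FOCUSS \cite{GR}. It has the form $\sum_jK_juu^TK_j^T$ with $K_j=p_jp_j^T$. We keep only three properties of these matrices $K_j$.

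\begin{definition}\label{def:J}
Let $\cJ$ be the set of matrices $J=\sum_j\vect(K_j)\vect(K_j)^T$, over all finite families $K_j\in\R^{m\times m}$, such that
\begin{equation}\label{eq:lmi}
\sum_jK_jK_j^T\preceq I,\qquad\sum_jK_j^TK_j\preceq I,\qquad J\preceq I.
\end{equation}
Here $\vect$ stacks rows. For $J\in\cJ$ let $W_J(u)=\sum_jK_juu^TK_j^T$.
\end{definition}

Thus $J$ is the Choi matrix of a completely positive map \cite{Choi}. Every positive semidefinite $m^2\times m^2$ matrix has such a decomposition, and both $W_J(u)$ and the sums in \eqref{eq:lmi} are linear functions of $J$. Hence $\cJ$ is a convex set with a semidefinite description of polynomial size. Its elements satisfy
\begin{equation}\label{eq:diam}
\|J\|_F^2\le\Tr J\le m.
\end{equation}
Replacing sparsity by low rank after a learned linear map also underlies \cite{SC}, where the map is fitted by a nonconvex local method.

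We measure the quality of $J$ on the $i$th signal by
\begin{equation*}
\ell_i(J)=\bar x_i^T\big(I+W_J(u_i)/\tau\big)^{-1}\bar x_i\in[0,1].
\end{equation*}
This loss is convex in $J$, because matrix inversion is convex on positive definite matrices. It is also linear in the unobserved matrix $\bar x_i\bar x_i^T$, so its gradient can be estimated without bias from $v_i$.

\subsection{The Algorithm}
The method in Table~\ref{tab:alg}, which we call convex BCS (C-BCS), makes one pass over the signals. It decodes each of them with the current $J$, and then updates $J$ by online gradient descent \cite{Zin}.

\begin{table}[t]
\caption{the c-bcs algorithm}\label{tab:alg}
\centering
\begin{tabular}{|p{0.93\columnwidth}|}
\hline
\textbf{Inputs:} $A_i,b_i$ for $i=1,\dots,N$.\\
\textbf{Outputs:} $\hat x_1,\dots,\hat x_N$.\\
\hline
Set $J_1=0$ and $\eta=n/\sqrt{m^3N}$. For $i=1,\dots,N$:\\
$\bullet$ Compute $u_i,v_i$ by \eqref{eq:proxy}, and $W_i=W_{J_i}(u_i)$.\\
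$\bullet$ \emph{Decoding:} let $V_i\in\R^{m\times r}$ hold $r$ leading orthonormal eigenvectors of $W_i$. Output $\hat x_i=V_i(A_i''V_i)^\dagger b_i''$.\\
$\bullet$ \emph{Update:} compute\\
$\qquad R_i=(I+W_i/\tau)^{-1}$, $\quad Y_i=(v_iv_i^T-I)/(d-1)$,\\
$\qquad G_i=-\tau^{-1}(R_iY_iR_i)\otimes(u_iu_i^T)$.\\
Let $J_{i+1}$ be the Frobenius projection of $J_i-\eta G_i$ onto $\cJ$.\\
\hline
\end{tabular}
\end{table}

Apart from standard linear algebra, each iteration solves one semidefinite program. We show after the proof of Theorem~\ref{th:main} that inverse polynomial accuracy suffices for this step. The running time is therefore polynomial in $m$ and $N$.

\subsection{Recovery Guarantee}
\begin{theorem}\label{th:main}
In Problem~\ref{prob}, for every choice of signals, every pair $P,Q$ and every $k\ge1$, the output of C-BCS satisfies
\begin{align*}
\frac1N\sum_{i=1}^N\frac{\E\|\hat x_i-x_i\|^2}{\omega_i^2}
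\le{}&610\,\kappa^2\,\frac{k\log(em/n)}n+\frac{16\,m^{5/2}}{n\sqrt N}\\
&+\frac1N\sum_{i=1}^N\frac{32\,e_k(x_i)^2+\nu^2}{\omega_i^2}.
\end{align*}
The expectation is over the measurement matrices and the noise.
\end{theorem}

In particular, let $N\ge m^5/k^2$ signals be $k$-sparse in a basis with condition number $\kappa$, and let $\nu=0$ and $\epsilon\le1$. The mean relative squared error is then at most $\epsilon^2$ once
\begin{equation*}
n\ge626\,\kappa^2\epsilon^{-2}k\log(em/k).
\end{equation*}
The factor $k\log(m/k)$ is needed even with a known basis, by the usual capacity argument (see, e.g., \cite{PW}). There are $e^{\Omega(k\log(m/k))}$ well-separated $k$-sparse unit vectors, and at a constant noise level each measurement carries $O(1)$ bits.

Three lemmas lead to the theorem. The first describes the vectors in \eqref{eq:proxy}.

\begin{lemma}\label{lem:proxy}
We can write $u=(\rho-\gamma)\bar x+g$, where $\rho\ge0$, $\E(\rho-\sqrt d)^2\le2$, $\gamma\sim N(0,1)$ and $g\sim N(0,I)$. These variables need not be independent. With $h=u-\sqrt d\,\bar x$,
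\begin{gather*}
\E hh^T\preceq2I,\qquad\E uu^T=I+(d-1)\bar x\bar x^T,\\
\E\|u\|^4\le2.4\,m^2.
\end{gather*}
\end{lemma}

The second shows that every sparsity model is represented in $\cJ$.

\begin{lemma}\label{lem:comp}
For every $P,Q$ there is a deterministic $J^*\in\cJ$ such that, for all $i$ and $k$,
\begin{equation*}
\E\,\ell_i(J^*)\le2e_k(\bar x_i)^2+2\kappa^2k(\tau+2)/d.
\end{equation*}
\end{lemma}

Both are proved in Appendix~A. The third lemma is the central one. It shows that any element of $\cJ$ with small loss yields a good subspace, whether or not it comes from a basis.

\begin{lemma}\label{lem:rank}
Fix $J\in\cJ$, and let $V$ hold $r$ leading orthonormal eigenvectors of $W_J(u)$. Then
\begin{equation*}
\E\|(I-VV^T)\bar x\|^2\le8\,\E\,\ell(J)+12/d.
\end{equation*}
\end{lemma}

\emph{Proof}: For $z\in\R^m$ let $L(z)$ be the matrix with columns $K_jz$, and let $\sigma_1(z)\ge\dots\ge\sigma_m(z)$ be its singular values, padded with zeros if needed. Then $W_J(z)=L(z)L(z)^T$. Define
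\begin{equation*}
F(z)=\Big(\sum_{j=1}^m(\sigma_j(z)-\sqrt\tau)_+^2\Big)^{1/2}.
\end{equation*}
This is the Frobenius distance from $L(z)$ to the spectral norm ball of radius $\sqrt\tau$. The second constraint in \eqref{eq:lmi} gives $\|L(z)\|_F\le\|z\|$, so $F$ is 1-Lipschitz.

We first bound $F$ on the Gaussian vector $g$. The noncommutative Khintchine inequality \cite{Buch} states that if $H=\sum_ag_aH_a$ with fixed symmetric $H_a$, then for every integer $p\ge1$,
\begin{equation*}
\E\Tr H^{2p}\le(2p-1)!!\,\Tr\big[(\E H^2)^p\big].
\end{equation*}
Apply it to $H=\left[\begin{smallmatrix}0&L(g)\\L(g)^T&0\end{smallmatrix}\right]$. The matrix $\E H^2$ is block diagonal. One block is $\sum_jK_jK_j^T$. The other is the Gram matrix of the $K_j$, whose nonzero eigenvalues are those of $J$. By the first and third constraints, $\E H^2\preceq I$ and $\Tr\E H^2\le2m$. Therefore
\begin{equation*}
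\E\sum_j\sigma_j(g)^{2p}\le m\,(2p-1)!!.
\end{equation*}
Summing the exponential series gives $\E\sum_je^{\sigma_j(g)^2/4}\le\sqrt2\,m$. Since $(\sigma-\sqrt\tau)_+^2\le(\sigma^2-\tau)_+\le4e^{(\sigma^2-\tau)/4-1}$ and $e^{-\tau/4}=d/(em)$,
\begin{equation*}
\E F(g)^2\le4\sqrt2\,e^{-2}d\le d.
\end{equation*}

By Lemma~\ref{lem:proxy}, $F(u)\le F(g)+|\rho-\gamma|\le2\sqrt d+\Xi$, where
\begin{equation*}
\Xi=|\rho-\sqrt d|+|\gamma|+|F(g)-\E F(g)|.
\end{equation*}
The Gaussian Poincar\'e inequality bounds the variance of $F(g)$ by 1, so $\E\Xi^2\le(\sqrt2+2)^2\le12$.

Let $\mu=\sigma_{r+1}(u)^2$. We have $(r+1)(\sqrt\mu-\sqrt\tau)_+^2\le F(u)^2$ and $r+1\ge d/2$. Hence $\sqrt\mu\le\sqrt\tau+\sqrt8+\Xi\sqrt{2/d}$, and since $\tau\ge6$,
\begin{equation*}
1+\frac\mu\tau\le1+\frac3\tau\Big(\tau+8+\frac{2\Xi^2}d\Big)\le8+\frac{\Xi^2}d.
\end{equation*}
Finally, $I-VV^T\preceq(1+\mu/\tau)(I+W_J(u)/\tau)^{-1}$. As $\ell(J)\le1$, this gives $\|(I-VV^T)\bar x\|^2\le8\ell(J)+\Xi^2/d$. Taking expectations completes the proof.\Qed

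\emph{Proof of Theorem~\ref{th:main}}: We begin with the decoding step. The matrix $V_i$ is independent of the second half of the $i$th measurements. Condition on it, and let $x_\perp=(I-V_iV_i^T)x_i$. Then $b_i''$ equals $(A_i''V_i)V_i^Tx_i$ plus white Gaussian noise of variance $\|x_\perp\|^2+\nu^2$. This noise is independent of the $d\times r$ Gaussian matrix $A_i''V_i$. By the mean of the inverse Wishart distribution, the conditional mean squared error is
\begin{equation*}
\|x_\perp\|^2+\frac r{d-r-1}(\|x_\perp\|^2+\nu^2)\le2\|x_\perp\|^2+\nu^2.
\end{equation*}
Since $J_i$ is independent of $u_i$, Lemma~\ref{lem:rank} yields
\begin{equation}\label{eq:dec}
\frac{\E\|\hat x_i-x_i\|^2}{\omega_i^2}\le16\,\E\,\ell_i(J_i)+\frac{48}n+\frac{\nu^2}{\omega_i^2}.
\end{equation}

Next consider the update. For symmetric $B$ we have $\langle B,W_J(u)\rangle=\langle B\otimes uu^T,J\rangle$, and therefore
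\begin{equation*}
\nabla\ell_i(J_i)=-\tau^{-1}(R_i\bar x_i\bar x_i^TR_i)\otimes(u_iu_i^T).
\end{equation*}
Lemma~\ref{lem:proxy} gives $\E Y_i=\bar x_i\bar x_i^T$, so $\E[G_i\mid J_i,u_i]=\nabla\ell_i(J_i)$. It also gives $\E\|v_iv_i^T-I\|_F^2\le2.4m^2$. Using $\|R_i\|\le1$, the independence of $u_i$ and $v_i$, and $d-1\ge0.45n$, we get
\begin{equation*}
\E\|G_i\|_F^2\le\Big(\frac{2.4m^2}{\tau(d-1)}\Big)^2\le\frac{m^4}{n^2}.
\end{equation*}
Projection onto $\cJ$ does not increase the distance to $J^*$. Thus
\begin{multline*}
2\eta\langle G_i,J_i-J^*\rangle\le\|J_i-J^*\|_F^2\\-\|J_{i+1}-J^*\|_F^2+\eta^2\|G_i\|_F^2.
\end{multline*}
Take expectations, use the convexity of $\ell_i$, and sum over $i$. With \eqref{eq:diam} this gives
\begin{equation}\label{eq:reg}
\frac1N\sum_i\E[\ell_i(J_i)-\ell_i(J^*)]\le\frac m{2\eta N}+\frac{\eta m^4}{2n^2}=\frac{m^{5/2}}{n\sqrt N}.
\end{equation}
The theorem follows from \eqref{eq:dec}, \eqref{eq:reg} and Lemma~\ref{lem:comp}, because $(\tau+2)/d\le17.55\log(em/n)/n$ and $32\cdot17.55+48<610$.\Qed

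If each projection is replaced by a point of $\cJ$ within distance $\delta$ of it, the right side of \eqref{eq:reg} grows by at most $2\delta\sqrt m/\eta$. Inverse polynomial accuracy is therefore enough.

\section{Limits of Efficient Recovery}\label{sec:hard}
With a known basis, the error in Proposition~\ref{prop:cs} is proportional to $e_k(x)$. Theorem~\ref{th:main} has an additional term, which decays only polynomially in $n/k$. We now show that efficient blind recovery must pay a term of this type.

A sample of noisy $K$-XOR is a pair $(\alpha,y)$, with $\alpha$ uniform in $\{1,\dots,v\}^K$ and $y\in\{\pm1\}$. In the \emph{null} case $y$ is an independent uniform sign. In the \emph{planted} case a uniform secret $z\in\{\pm1\}^{K\times v}$ is drawn once, and $y$ equals $\prod_{t=1}^Kz_{t,\alpha_t}$, negated independently with probability $f$.

\begin{conjecture}[Noisy XOR]\label{conj}
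For any constants $K\ge3$ and $0<f<1/2$, no randomized $\mathrm{poly}(v)$-time algorithm decides between the two cases from $v^{K/4}$ samples, with success probability $2/3$ in each case, for all large $v$.
\end{conjecture}

This is a weak, $K$-partite form of a standard assumption, also known as sparse learning parity with noise \cite{Feige,Alek,BBTV}. The known efficient algorithms need about $v^{K/2}$ samples \cite{FPV}.

A \emph{blind scheme of exponent $a$} is a randomized $\mathrm{poly}(m)$-time procedure for $N=N(m)\le m^a$ signals. It chooses matrices $A_1,\dots,A_N$ with at most $m/2$ rows each, receives the vectors $A_ix_i$, and outputs estimates $\hat x_i$. The matrices need not be Gaussian. Schemes and Conjecture~\ref{conj} refer to the same model of computation.

\begin{theorem}\label{th:hard}
Assume Conjecture~\ref{conj}. For every $a\ge1$ there is $c>0$ such that the following holds for every $0<\theta\le1/2$ and every blind scheme of exponent $a$. For infinitely many $m$ there are an orthogonal basis and nonzero signals with
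\begin{equation}\label{eq:tail}
e_k(x_i)\le2^{-1/\theta}\|x_i\|\quad\text{for all }i,\qquad k=\lfloor\theta m\rfloor,
\end{equation}
on which $\frac1N\sum_i\E\|\hat x_i-x_i\|^2/\|x_i\|^2\ge\theta^c$.
\end{theorem}

For small $\theta$, BP with the true basis recovers these signals with an error exponentially small in $1/\theta$, using only $O(\theta\log(1/\theta))m$ measurements. With about $m/2$ measurements and $N=m^5$, C-BCS has squared error $O(\theta)$. Theorem~\ref{th:hard} says that an efficient scheme can improve on this only in the exponent of $\theta$.

\emph{Proof sketch}: A parity of $K$ signs agrees, on most inputs, with a polynomial of much lower degree. Daniely \cite{Dan} used this fact to prove hardness of learning halfspaces. We build signals from two parts: the monomial features of $\alpha$, and a long vector whose digits are XOR labels. If the labels are planted, the second part is nearly a linear function of the first plus a sparse vector. An orthogonal transformation, which depends on the secrets, cancels the linear function. If the labels are null, the second part is uniform on a cube and cannot be compressed. An accurate scheme would tell these cases apart. Appendix~B contains the complete proof.

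\section{Gaussian Coefficients}\label{sec:gauss}
The hard signals above have carefully chosen coefficient values. We now keep the supports and the variances arbitrary, but draw the values at random. Let $P$ be orthogonal, and let the signals be independent with
\begin{equation}\label{eq:model}
x_i\sim N(0,\Sigma_i),\qquad\Sigma_i=\sum_j\lambda_{ij}p_jp_j^T,\qquad\Tr\Sigma_i\le1.
\end{equation}
Each support $\Omega_i=\{j:\lambda_{ij}>0\}$ has size at most $k$. The basis and all the $\lambda_{ij}$ are unknown. DL with arbitrary supports was studied in \cite{AV}, where the efficient algorithm uses uncompressed signals, some of which must have random supports.

We use hybrid measurements in the sense of \cite{AR}, with a single varying row. All signals share one Gaussian matrix $A$ with $n\ge C_0k\log(em/k)$ rows. In addition we observe $y_i=a_i^Tx_i$, where the $a_i$ are independent Gaussian vectors.

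\begin{theorem}\label{th:gauss}
There are an absolute constant $C$ and a polynomial-time algorithm with the following property. Under \eqref{eq:model}, if $0<\epsilon<1$ and $N\ge Cm^{22}\epsilon^{-10}$, then $\frac1N\sum_i\|\hat x_i-x_i\|^2\le\epsilon$ with probability at least $1-\epsilon-2e^{-c_0n}$.
\end{theorem}

We identify a self-adjoint operator $\cN$ on the space of symmetric $m\times m$ matrices with its quadratic form $\cN[B]$. Let
\begin{equation*}
\cM[B]=\frac1N\sum_i\E(x_i^TBx_i)^2,\quad\cN_0[B]=\frac1N\sum_i\langle\Sigma_i,B\rangle^2.
\end{equation*}
The operator $\cM$ can be estimated from the $y_i$, while $\cN_0$ reveals the basis. Let $D$ be the linear contraction that sends the form $B\mapsto\langle\Sigma,B\rangle^2$ to the matrix $\Sigma^2$. The next lemma extracts $\cN_0$ from $\cM$ by a convex program.

\begin{lemma}\label{lem:prox}
For any self-adjoint $\hat\cM$, the solution of
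\begin{equation}\label{eq:prox}
\hat\cN=\argmin_{\cN\succeq0}\ \tfrac12\|\cN-\hat\cM\|_F^2+\|D(\cN)\|_F^2
\end{equation}
satisfies $\|\hat\cN-\cN_0\|_F\le\|\hat\cM-\cM\|_F$.
\end{lemma}

\emph{Proof}: The map $\hat\cM\mapsto\hat\cN$ is the proximal map of a closed convex function, so it is 1-Lipschitz. It remains to show that it sends $\cM$ to $\cN_0$. For Gaussian signals, $\cM[B]=\cN_0[B]+\frac2N\sum_i\Tr(\Sigma_iB\Sigma_iB)$. Hence, when $\hat\cM=\cM$, the gradient of the objective at $\cN_0$ is the form
\begin{multline*}
\cN_0[B]-\cM[B]+2\Tr(D(\cN_0)B^2)\\=\frac1N\sum_i\|\Sigma_iB-B\Sigma_i\|_F^2.
\end{multline*}
This form is positive semidefinite. It is orthogonal to $\cN_0$ because the $\Sigma_i$ commute. These are the optimality conditions for \eqref{eq:prox}.\Qed

\emph{Proof of Theorem~\ref{th:gauss}}: Let $\varphi$ be the standard Gaussian density on $\R^m$, and let $H=\nabla^4\varphi/\varphi$ be the fourth Hermite tensor. Integration by parts gives $\E_a[(a^Tx)^4H(a)]=24x^{\otimes4}$. Thus
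\begin{equation*}
\hat\cM=\frac1{24N}\sum_iy_i^4H(a_i)
\end{equation*}
has mean $\cM$. The moments $\E y_i^{16}$ and the fourth moments of the entries of $H(a_i)$ are bounded by absolute constants. Each of the $m^4$ entries of $\hat\cM$ therefore has variance $O(1/N)$.

The algorithm solves \eqref{eq:prox}, draws a standard Gaussian element $G$ of the space of symmetric matrices, and computes an orthogonal eigenbasis $\hat P$ of $\hat B=\hat\cN^{1/2}(G)$. It then applies BP in the basis $\hat P$ to each $Ax_i$. Diagonalizing one random combination is a known device for joint diagonalization \cite{HK}.

Let $B_0=\cN_0^{1/2}(G)$. The Powers--St{\o}rmer inequality \cite{PS} bounds $\|\hat\cN^{1/2}-\cN_0^{1/2}\|_F^2$ by the nuclear norm of $\hat\cN-\cN_0$, which is at most $m\|\hat\cN-\cN_0\|_F$. By Lemma~\ref{lem:prox},
\begin{equation}\label{eq:B}
\E\|\hat B-B_0\|_F^2=O(m^3/\sqrt N).
\end{equation}
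The matrix $B_0$ is independent of the signals and has the law of $N^{-1/2}\sum_i\gamma_i\Sigma_i$ with i.i.d.\ $\gamma_i\sim N(0,1)$. So $B_0=\sum_j\beta_jp_jp_j^T$, where $\beta_j-\beta_l$ is a centered Gaussian with variance $\Delta_{jl}^2=\frac1N\sum_i(\lambda_{ij}-\lambda_{il})^2$.

Consider the event $\mathcal E=\{\|\hat B-B_0\|\le\delta\}$. On it, Weyl's inequality lets us label the eigenpairs of $\hat B$ so that $|\hat\beta_l-\beta_l|\le\delta$. Since $(\hat\beta_l-\beta_j)\hat p_l^Tp_j=\hat p_l^T(\hat B-B_0)p_j$, we get $|\beta_l-\beta_j||\hat p_l^Tp_j|\le2\delta$. Let $\hat e_k$ be the best $k$-term error in $\hat P$. Keeping the coefficients indexed by $\Omega_i$ gives, on $\mathcal E$,
\begin{equation*}
\hat e_k(x_i)^2\le m\sum_{l\notin\Omega_i}\sum_{j\in\Omega_i}(p_j^Tx_i)^2\min\Big\{1,\frac{4\delta^2}{(\beta_j-\beta_l)^2}\Big\}.
\end{equation*}
Only pairs with $\Delta_{jl}>0$ occur here. Bounding the Gaussian density by its maximum shows that the minimum has mean at most $4\delta/\Delta_{jl}$. On the other hand, $\frac1N\sum_{i:\,l\notin\Omega_i}\lambda_{ij}\le\Delta_{jl}$. The factors $\Delta_{jl}$ cancel, so no separation between atoms is needed:
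\begin{equation}\label{eq:ehat}
\E\Big[1_{\mathcal E}\,\frac1N\sum_i\hat e_k(x_i)^2\Big]\le4m^3\delta.
\end{equation}

Take $\delta=\epsilon^2/(8C_1^2m^4)$. For large enough $C$, \eqref{eq:B} gives $\Pr(\mathcal E^c)\le\epsilon/2$. By \eqref{eq:ehat} and Markov's inequality, $\frac1N\sum_i\hat e_k(x_i)^2\le\epsilon/(C_1^2m)$ with probability at least $1-\epsilon$. Since $\hat P$ is independent of $A$, Proposition~\ref{prop:cs} completes the proof.\Qed

\section{Conclusions}
At any fixed accuracy, not knowing a well-conditioned sparsity basis costs only a constant factor in the number of measurements, even for worst-case signals and polynomial-time decoding. At high accuracy there is a computational price, assuming the noisy XOR conjecture, and Gaussian coefficients remove it.

Our guarantees concern the average error over the signals. The polynomial bounds on the number of signals and on the running time are large, and we make no claim of practicality. Reducing them, matching the exponents in Theorems~\ref{th:main} and~\ref{th:hard}, and treating highly coherent dictionaries remain open.

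\section*{Appendix A}
\emph{Proof of Lemma~\ref{lem:proxy}}: Let $w'$ be the first half of the noise vector. Then $\Gamma=[A',w']$ is a $d\times(m+1)$ Gaussian matrix, $z=(x,\nu)/\omega$ is a unit vector, and $b'=\omega\Gamma z$. The vector $u$ consists of the first $m$ coordinates of
\begin{equation*}
\Gamma^T\Gamma z/\|\Gamma z\|=\rho z+g_\perp,\qquad\rho=\|\Gamma z\|.
\end{equation*}
Here $\rho^2\sim\chi^2_d$. Because $\Gamma(I-zz^T)$ is independent of $\Gamma z$, the vector $g_\perp$ is standard Gaussian on $z^\perp$ and independent of $\rho$. Draw an independent $\gamma\sim N(0,1)$, and let $g$ be the first $m$ coordinates of $g_\perp+\gamma z$. This gives the stated representation, with $\E(\rho-\sqrt d)^2\le\E(\rho^2-d)^2/d=2$.

The first $m$ coordinates of $g_\perp$ have covariance $I-\bar x\bar x^T$. This gives the formula for $\E uu^T$, and also $\E hh^T\preceq I+\bar x\bar x^T\preceq2I$. Finally, $\|u\|^2$ is at most a $\chi^2_{m+d}$ variable, whose second moment is $(m+d)(m+d+2)\le2.4m^2$.\Qed

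\emph{Proof of Lemma~\ref{lem:comp}}: Rescaling $P$ and $Q$ by reciprocal factors does not change $e_k$, so assume $\|P\|\le1$ and $\|Q\|\le\kappa$. Define $J^*$ by $K_j=p_jq_j^T/\kappa$. Then
\begin{equation*}
\sum_jK_jK_j^T\preceq PP^T\preceq I,\qquad\sum_jK_j^TK_j\preceq\frac{QQ^T}{\kappa^2}\preceq I.
\end{equation*}
Also $\|\sum_jc_jK_j\|_F=\|P\,\mathrm{diag}(c)\,Q^T\|_F/\kappa\le\|c\|$ for all $c$, which means $J^*\preceq I$. Thus $J^*\in\cJ$.

Let $t_j=q_j^T\bar x$ and $y_j=q_j^Tu$. The ridge regression identity gives
\begin{equation*}
\ell(J^*)=\min_c\Big\|\bar x-\sum_j\frac{c_jy_j}\kappa p_j\Big\|^2+\tau\|c\|^2.
\end{equation*}
Restrict $c$ to a set $\Omega$ that attains $e_k(\bar x)$. Since $\|P\|\le1$,
\begin{align*}
\ell(J^*)&\le2e_k(\bar x)^2+2\sum_{j\in\Omega}\min_{c_j}\Big[\Big(t_j-\frac{c_jy_j}\kappa\Big)^2+\tau c_j^2\Big]\\
&=2e_k(\bar x)^2+2\sum_{j\in\Omega}\frac{\tau\kappa^2t_j^2}{\tau\kappa^2+y_j^2}.
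\end{align*}
By the Cauchy--Schwarz inequality,
\begin{equation*}
dt_j^2=(y_j-q_j^Th)^2\le(y_j^2+\tau\kappa^2)\Big(1+\frac{(q_j^Th)^2}{\tau\kappa^2}\Big).
\end{equation*}
Each summand is therefore at most $(\tau\kappa^2+(q_j^Th)^2)/d$. By Lemma~\ref{lem:proxy} its mean is at most $\kappa^2(\tau+2)/d$.\Qed

\section*{Appendix B}
We prove Theorem~\ref{th:hard}. Symbols introduced here are local to this appendix.

\emph{Parameters.} Fix an odd integer $q>12(a+2)$. Let $L=\lceil1/\theta\rceil+2$ and $f=\theta/(4L)$. Let $r$ be the least odd integer with $r\ge2q\log(2/f)$, and let $K=qr$. Then $K\le C_a\log(1/\theta)$ for a constant $C_a$. We can therefore choose $c$, depending only on $a$, such that
\begin{equation}\label{eq:c}
(16^K+1)\theta^c\le1/200.
\end{equation}
Suppose that, for all large $m$, some scheme has error below $\theta^c$ on every collection satisfying \eqref{eq:tail} in some orthogonal basis. We will contradict Conjecture~\ref{conj}. All asymptotics are for $v\to\infty$ with $a$ and $\theta$ fixed.

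\emph{A polynomial for parity.} For $w\in\{\pm1\}^K$ let $h$ be the number of negative entries. Put $h_0=(K-r)/2$ and
\begin{equation*}
p(w)=(-1)^{h_0}\sum_{l=0}^r(-2)^l\binom{h-h_0}l.
\end{equation*}
This is the polynomial of degree at most $r$ in $h$ that equals $(-1)^h=\prod_tw_t$ at the $r+1$ integers with $|h-K/2|\le r/2$. By Hoeffding's inequality it differs from the parity on at most a fraction $2e^{-r^2/(2K)}\le f$ of the inputs. Since $K$ is odd, uniqueness of interpolation gives $p(-w)=-p(w)$. Moreover, $|p|\le2^{r+1}2^{K+r}\le4^K$. Hence
\begin{equation*}
p(w)=\sum_{1\le|S|\le r}\hat p_S\prod_{t\in S}w_t,\qquad1-f\le\sum_S\hat p_S^2\le16^K.
\end{equation*}

Index features by pairs $(S,\pi)$ with $1\le|S|\le r$ and $\pi\in\{1,\dots,v\}^S$. Their number is $F=\Theta(v^r)$. Define vectors in $\R^F$ by
\begin{equation*}
\xi(\alpha)_{S,\pi}=\hat p_S\,1\{\alpha_S=\pi\},\qquad\phi(z)_{S,\pi}=\prod_{t\in S}z_{t,\pi_t}.
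\end{equation*}
Then $\phi(z)^T\xi(\alpha)=p(z_{1,\alpha_1},\dots,z_{K,\alpha_K})$. For uniform $z$ we have $\E\phi=0$ and $\E\phi\phi^T=I$.

\emph{The signals.} Let $M=3F^3$ and $m=F+M$, so that $m/2\le2M/3$. Draw independent uniform $\alpha^1,\dots,\alpha^N$. For each $j\le M$ and $l\le L$ take a column of labels $(y_i^{jl})_{i\le N}$ for these tuples. Each column is either null, or planted with its own independent secret $z^{jl}$ and noise. With independent $\upsilon_{ij}$ uniform on $[-1,1]$, set
\begin{equation*}
\zeta_{ij}=\sum_{l=1}^L2^{-l}y_i^{jl}+2^{-L}\upsilon_{ij},\qquad x_i=\begin{bmatrix}\beta\sqrt M\,\xi(\alpha^i)\\\zeta_i\end{bmatrix},
\end{equation*}
where $\beta^2=\sum_{l=1}^L4^{-l}\in[1/4,1/3]$. Then $\zeta_i\in[-1,1]^M$ and
\begin{equation}\label{eq:norms}
M/5\le\|x_i\|^2\le(16^K+1)M.
\end{equation}
Run the scheme on these signals. Let $\hat\zeta_i$ be the last $M$ entries of $\hat x_i$, clipped to $[-1,1]$, and define
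\begin{equation*}
\psi=\frac1{4MN}\sum_i\|\hat\zeta_i-\zeta_i\|^2\in[0,1].
\end{equation*}

\emph{All columns null.} Each $\zeta_i$ is now uniform on the cube. It is independent of the tuples, the other signals and the randomness of the scheme, and we condition on all of these. The scheme sees only a projection of $\zeta_i$ onto a subspace, which we may enlarge to dimension $2M/3$. Since $\zeta_i$ has covariance $I/3$, this projection has differential entropy at most $\frac M3\log(2\pi e/3)$. That is less than $M\log2$, the entropy of $\zeta_i$. The remaining $M/3$ coordinates therefore have positive conditional entropy. By the Gaussian maximum entropy bound, any estimate of them has mean squared error at least $(M/3)/(2\pi e)>M/52$. Thus $\E\psi\ge1/208$.

\emph{All columns planted.} Let $E\in[-1,1]^{M\times F}$ have rows $E_j^T$, where $E_j=\sum_l2^{-l}\phi(z^{jl})$, and put $Z=E/(\beta\sqrt M)$. Condition on the tuples. The pairs $(E_j,(\zeta_{ij})_i)$ are independent over $j$, and have the following properties.
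\begin{itemize}
\item $\E E_jE_j^T=\beta^2I$.
\item $\E\,\zeta_{ij}E_j=0$, because a monomial of degree $K$ is orthogonal to all monomials of degree at most $r$.
\item $|\zeta_{ij}-E_j^T\xi(\alpha^i)|\le2^{-L}$, except with probability at most $2fL=\theta/2$.
\end{itemize}
Apply Hoeffding's inequality and a union bound over polynomially many events. With probability $1-o(1)$, all entries of $Z^TZ-I$ and of the vectors $Z^T\zeta_i/\sqrt M$ are $O(\sqrt{\log m/M})$, and each vector $\zeta_i-E\xi(\alpha^i)$ has at most $\theta M$ entries of magnitude above $2^{-L}$.

On this event $\|Z^TZ-I\|=o(1)$, since $M=3F^3$. The matrix $U=Z(Z^TZ)^{-1/2}$ has orthonormal columns, $\|U-Z\|=o(1)$, and $\|U^T\zeta_i\|=o(\sqrt M)$ uniformly in $i$. The matrix
\begin{equation*}
P=\begin{bmatrix}0&-U^T\\-U&I-UU^T\end{bmatrix}
\end{equation*}
is symmetric and satisfies $P^2=I$, so it is orthogonal. Furthermore,
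\begin{equation*}
\left\|P^Tx_i-\begin{bmatrix}0\\\zeta_i-E\xi(\alpha^i)\end{bmatrix}\right\|=o(\sqrt M).
\end{equation*}
Hence $e_k(x_i)\le(2^{-L}+o(1))\sqrt M$ in this basis. By \eqref{eq:norms}, condition \eqref{eq:tail} holds for large $v$. The assumed accuracy of the scheme, together with \eqref{eq:c} and \eqref{eq:norms}, now gives $\E\psi\le1/800+o(1)\le1/500$.

\emph{The distinguisher.} Order the $H=ML$ columns, and let $\psi_s$ be the mean of $\psi$ when exactly the first $s$ are planted. We have shown that $\psi_0-\psi_H\ge1/400$.

Take a batch of $N$ samples $(\alpha^i,y_i)$ from the XOR instance. Draw a fresh uniform $z'$ and multiply each $y_i$ by $\prod_tz'_{t,\alpha^i_t}$. Null samples remain null, while planted samples acquire a fresh uniform secret. Place these labels in a uniformly chosen column $s$. Simulate planted columns before it and null columns after it, and compute $\psi$.

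The result has mean $\frac1H\sum_{s=1}^H\psi_s$ in the planted case and $\frac1H\sum_{s=1}^H\psi_{s-1}$ in the null case. These differ by at least $1/(400H)$. Different batches give independent results, and the null mean can be estimated by simulation. By Hoeffding's inequality, $O(H^2)$ batches decide the instance with probability at least $2/3$. The time is polynomial in $v$, and the number of samples is
\begin{equation*}
O(NH^2)=O(v^{3r(a+2)})=o(v^{K/4}).
\end{equation*}
This contradicts Conjecture~\ref{conj}.\Qed

\end{document}
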